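\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{times}

\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\dist{{\rm dist}}
\def\dd{{\rm d}}
\def\ddt{\frac{\dd}{\dd t}}
\def\R{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{{\mathbb T}^2}
\def\RR{{\mathcal R}}
\def\NN{{\mathcal N}}
\def\EE{{\mathcal E}}
\def\Q{{\mathcal Q}}
\def\T{{\mathcal T}}
\def\u{\boldsymbol{u}}
\def\de{\partial}
\DeclareMathOperator{\Div}{div}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Subcritical SQG equations with scale-invariant forcing]{Global attractors for subcritical SQG equations with forcing in scale-invariant spaces}
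\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the subcritical SQG equation has a global attractor in the scale-invariant space $H^{2-\gamma}$ if and only if the force belongs to $H^{2-2\gamma}$. The attractor has finite fractal dimension and is exactly $\gamma$ derivatives smoother than the force. The characterization extends to critical and subcritical Besov spaces of order larger than $-1/2$, and neither threshold can be lowered. For $\gamma<3/2$ it reaches the closure of smooth functions in the largest critical Besov space, and for every $\gamma\in(1,2)$ it covers forcing by spatial white noise. The proof rests on a splitting of the solution in which each dyadic block of the rough part is transported by the low frequencies of the velocity, and remains small however large the velocity is.
\end{abstract}

\maketitle

\section{Introduction}
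The surface quasi-geostrophic (SQG) equation models the temperature on the boundary of a rapidly rotating stratified fluid \cite{CMT94}. We study its forced dissipative version on $\TT=\R^2/(2\pi\ZZ)^2$,
\begin{equation}\tag{SQG$_\gamma$}\label{eq:SQG}
\begin{cases}
\de_t\theta+\u\cdot\nabla\theta+\Lambda^\gamma\theta=f,\\
\u=\RR^\perp\theta=\nabla^\perp\Lambda^{-1}\theta,\\
\theta(0)=\theta_0,
\end{cases}
\end{equation}
where $\Lambda=\sqrt{-\Delta}$, the force does not depend on time, and $\theta_0$ and $f$ are real mean-free distributions. Throughout, the dissipation is \emph{subcritical}: $\gamma\in(1,2)$. The scaling
$$
\theta\mapsto\lambda^{\gamma-1}\theta(\lambda x,\lambda^\gamma t),\qquad f\mapsto\lambda^{2\gamma-1}f(\lambda x)
$$
singles out $H^{2-\gamma}$ for the solution and $H^{2-2\gamma}$ for the force. Coti Zelati \cite{CZ18} proved that if $f\in L^\infty\cap H^{2-\gamma}$, then \eqref{eq:SQG} has a global attractor in $H^{2-\gamma}$, bounded in $H^{2-\gamma/2}$. Our first result gives the exact hypothesis and the exact regularity.

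\begin{theorem}\label{thm:sobolev}
Let $\gamma\in(1,2)$. Equation \eqref{eq:SQG} generates a continuous semigroup $S(t)$ on $H^{2-\gamma}$ with a global attractor $A$ if and only if $f\in H^{2-2\gamma}$. In this case, for every $s\geq 2-2\gamma$,
$$
A\text{ is bounded in }H^{s+\gamma}\quad\Longleftrightarrow\quad f\in H^s.
$$
If $f\in H^s$, then $A$ is compact and of finite fractal dimension in $H^{s+\gamma}$, and
$$
\lim_{t\to\infty}\dist_{H^{s+\gamma}}(S(t)\mathcal B,A)=0
$$
for every bounded set $\mathcal B\subset H^{2-\gamma}$.
\end{theorem}

As usual, $\dist$ is the Hausdorff semidistance, and a global attractor is a compact invariant set that attracts bounded sets. Compared with \cite{CZ18}, the force may be unbounded and $\gamma$ derivatives rougher. For the forces considered there, the attractor is compact in $H^2$.

Theorem \ref{thm:sobolev} follows from a statement on the Besov scale, in which the solutions themselves need not be functions. Let $b^\sigma_{p,r}$ be the closure of the trigonometric polynomials in $B^\sigma_{p,r}$, so that $b^\sigma_{p,r}=B^\sigma_{p,r}$ if $r<\infty$. The scale-invariant order is
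$$
s_p=1-\gamma+\frac2p.
$$

\begin{theorem}\label{thm:besov}
Let $\gamma\in(1,2)$, $p\in[2,\infty]$, $r\in[1,\infty]$ and
\begin{equation}\label{eq:range}
\sigma\geq s_p,\qquad \sigma>-\frac12.
\end{equation}
Set $Y=b^\sigma_{p,r}$ and $Y_\gamma=b^{\sigma-\gamma}_{p,r}$. The following are equivalent.
\begin{itemize}
\item[(i)] $f\in Y_\gamma$.
\item[(ii)] For some datum and some $T>0$, \eqref{eq:SQG} has a solution in $C([0,T];Y)$.
\item[(iii)] For every $\theta_0\in Y$, \eqref{eq:SQG} has a unique solution $S_f(\cdot)\theta_0\in C([0,\infty);Y)$, and $S_f(t)$ is a continuous semigroup with a global attractor $A_f$ of finite fractal dimension in $Y$.
\end{itemize}
Moreover, $(\theta_0,f)\mapsto S_f(\cdot)\theta_0$ is locally Lipschitz from $Y\times Y_\gamma$ to $C([0,T];Y)$ for every $T$. The set $A_f$ attracts, in the norm of $Y$, every subset of $Y$ that is bounded in $H^{-1/2}$. Finally,
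\begin{equation}\label{eq:usc}
f_n\to f\text{ in }Y_\gamma\quad\Longrightarrow\quad\dist_Y(A_{f_n},A_f)\to0.
\end{equation}
\end{theorem}

No smallness is assumed. When $\gamma<3/2$, the second condition in \eqref{eq:range} follows from the first, and we may take
$$
\theta_0\in b^{1-\gamma}_{\infty,\infty},\qquad f\in b^{1-2\gamma}_{\infty,\infty}.
$$
These are the closures of smooth functions in the largest scale-invariant Besov spaces. For every $\gamma\in(1,2)$, almost every realization of mean-free spatial white noise is an admissible force: it belongs to $B^{\tau}_{\infty,\infty}$ for all $\tau<-1$, so the theorem applies with $p=r=\infty$ and $0\leq\sigma<\gamma-1$. Every $f\in L^m$ with $m=\max\{1,2/(2\gamma-1)\}$ is admissible as well, with $Y=b^{2-\gamma}_{2,\infty}$.

Neither threshold in \eqref{eq:range} can be lowered.

\begin{theorem}\label{thm:sharp}
Let $\gamma\in(1,2)$, $p\in[2,\infty]$ and $r\in[1,\infty]$.
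\begin{itemize}
\item[(a)] If $-1/2<\sigma<s_p$, there is a stationary solution in $b^\sigma_{p,r}$ whose force is not in $B^{\sigma-\gamma}_{p,r}$. Thus (ii) does not imply (i).
\item[(b)] If $\sigma<-1/2$, or if $\sigma=-1/2$ and $r>2$, there are trigonometric polynomials $f_n\to0$ in $B^{\sigma-\gamma}_{p,r}$ and smooth stationary solutions $\theta_n$ with forces $f_n$ such that $\int_{\TT}\theta_n\cos x_1\,\dd x\to\infty$. Thus \eqref{eq:usc} fails.
\end{itemize}
\end{theorem}

We do not treat the endpoint $\sigma=-1/2$, $r\leq2$, nor forces in $B^{s_p-\gamma}_{p,\infty}$ outside the closure of smooth functions. Our constants degenerate as $\gamma\to1^+$, so we make no claim about the critical limit studied in \cite{CZ18}.

The theory of attractors for \eqref{eq:SQG} began with the weak attractor of Berselli \cite{B02} and the strong attractor of Ju \cite{J05} in $H^s$, $s>2-\gamma$. The latter has finite dimension \cite{WT13}, and is known to exist for $f\in H^{s-\gamma/2}\cap L^m$ with a suitable $m>2/(\gamma-1)$ (see \cite[Proposition 2.8]{JMST}). Cheskidov and Dai \cite{CD18} obtained an attractor in $L^2$ for viscosity solutions when $f\in L^m$, $m>2/\gamma$. For $\gamma=1$ we refer to \cite{CTV15,CCZV16}. In all these works the force is a function. On $\R^2$, steady states for \emph{small} forces in $\dot W^{-\gamma,2/(\gamma-1)}$ are constructed in \cite{HS20}, and the \emph{unforced} equation is solved globally in \cite{MZ09} for data that lie, with their Riesz transforms, in the closure of the Schwartz class in $B^{1-\gamma}_{\infty,\infty}$. The order $-1/2$ is the known threshold for defining the nonlinearity \cite{R95,M08}. It also governs the stationary problem with $\gamma=2$ and small forces \cite{FI25}.

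Large rough forces raise the following difficulties.

\medskip

\noindent$\diamond$ Lack of conserved quantities: the arguments of \cite{J05,CD18,CZ18} start from an $L^m$ or $L^\infty$ bound on $\theta$. Here $\theta$ may lie in no Lebesgue space. The classical remedy \cite{C90,DPD02,HR24} is to write $\theta=z+v$, with $z$ rough and small, and to perform energy estimates on $v$.

\medskip

\noindent$\diamond$ Sweeping: if $z$ is chosen independently of the flow, the equation for $v$ contains $\RR^\perp v\cdot\nabla z$. This term is as rough as $\nabla z$, and for $z\in B^{1-\gamma}_{\infty,\infty}$ it cannot be tested against $v\in H^{\gamma/2}$. We remove it by letting each dyadic block of $z$ be transported by the low frequencies of $\u$. Transport destroys frequency localization, and with it the damping of the block. We restore the damping by modifying $\Lambda^\gamma$ at low frequencies, a device introduced by D.~Li \cite{Li13} for the fractional heat flow. The bounds on $z$ are then independent of $\u$, and the price is a commutator of DiPerna--Lions type \cite{DL89}.

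\medskip

\noindent$\diamond$ Supercriticality of the energy: an $L^2$ bound on $v$ does not yield regularity, for which an exponent larger than $2/(\gamma-1)$ is needed. We compare the error terms pointwise with the finite differences that make up the dissipation, and absorb them at such an exponent.

\medskip

\noindent$\diamond$ Uniformity in the datum: a critical norm does not control the local regularization time. We use the Hamiltonian $\|v\|^2_{H^{-1/2}}$ to obtain an entering time that depends only on $\|\theta_0\|_{H^{-1/2}}$.

\subsection*{Organization of the paper}
Section \ref{sec:setting} contains the functional setting and three preliminary lemmas. The splitting, which is the main new estimate, is established in Section \ref{sec:split}. Theorems \ref{thm:sobolev} and \ref{thm:besov} are deduced from it in Section \ref{sec:attractor}, and Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

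\section{The subcritical SQG equation in Besov spaces}\label{sec:setting}
We use the classical fact that if $\gamma\in(1,2)$ and $\theta_0,f$ are smooth, then \eqref{eq:SQG} has a unique solution that is smooth on $[0,\infty)\times\TT$ \cite{R95,CW99,J05}. We call it a \emph{smooth solution}. Functions on $\TT$ are identified with periodic functions on $\R^2$. With $\delta_ya(x)=a(x+y)-a(x)$, we have \cite{CC04}
\begin{equation}\label{eq:frac}
\Lambda^\gamma a(x)=-c_\gamma\,{\rm P.V.}\int_{\R^2}\frac{\delta_ya(x)}{|y|^{2+\gamma}}\dd y.
\end{equation}

Fix a smooth radial $\chi$ with $\chi=1$ for $|\xi|\leq1$ and $\chi=0$ for $|\xi|\geq2$. For $j\geq0$, set
$$
\Delta_j=\chi(2^{-j}D)-\chi(2^{1-j}D),\qquad P_j=\chi(2^{-j-1}D)-\chi(2^{2-j}D),\qquad \Delta_{\leq j}=\sum_{0\leq k\leq j}\Delta_k.
$$
The symbols of $\Delta_j$ and $P_j$ are supported in $2^{j-1}\leq|\xi|\leq2^{j+1}$ and $2^{j-2}\leq|\xi|\leq2^{j+2}$, respectively. Also $P_j\Delta_j=\Delta_j$, and $\sum_{j\geq0}\Delta_j$ is the identity on mean-free distributions. For a time interval $I$ we use the Besov and Chemin--Lerner norms
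$$
\|a\|_{B^\tau_{p,r}}=\big\|\big(2^{j\tau}\|\Delta_ja\|_{L^p}\big)_j\big\|_{\ell^r},\qquad
\|a\|_{B^\tau_{p,r};I}=\Big\|\Big(2^{j\tau}\sup_{t\in I}\|\Delta_ja(t)\|_{L^p}\Big)_j\Big\|_{\ell^r}.
$$
The second dominates $\sup_I\|a(t)\|_{B^\tau_{p,r}}$, with equality if $r=\infty$. Bernstein's inequalities and the Besov embeddings are used freely \cite{BCD}. In particular, $H^\tau=B^\tau_{2,2}$, with norm $\|\Lambda^\tau\cdot\|_{L^2}$, and $B^\tau_{p,r}\subset H^{-1/2}$ if $p\geq2$ and $\tau>-1/2$.

Let $\Phi_j(y)=2^{2j}(1+2^j|y|)^{-5}$ and
$$
a_j^*=\Phi_j*|\Delta_ja|,
$$
the convolution being over $\R^2$. Then $\|a_j^*\|_{L^p}\leq c\|\Delta_ja\|_{L^p}$. If $\psi$ is smooth away from the origin and homogeneous of degree $d$, then $\psi(D)P_j$ has a rescaled Schwartz kernel, so that
\begin{equation}\label{eq:star1}
|\psi(D)\Delta_ja(x+y)|\leq c\,2^{jd}(1+2^j|y|)^5a_j^*(x).
\end{equation}
Since the kernel of $\Delta_j$ has zero integral and $\Phi_j*\Phi_j\leq c\,\Phi_j$, we also have
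\begin{equation}\label{eq:star2}
a_j^*(x)\leq c\int_{\R^2}\Phi_j(y)|\delta_ya(x)|\dd y.
\end{equation}

\subsection*{Constants and notation}
We write $c$ for positive constants that depend only on $\gamma$ and on the indices of the spaces involved, and $\Q$ for increasing positive functions with the same dependence. Both may change from line to line, while $c_0$ and $c_1$ are fixed. The $L^2$ pairing is $\langle\cdot,\cdot\rangle$. We set once and for all
$$
\mu=\frac{\gamma-1}{4}.
$$

\subsection{The nonlinear term}
The symmetric bilinear form
$$
\NN(a,b)=\tfrac12\big(\RR^\perp a\cdot\nabla b+\RR^\perp b\cdot\nabla a\big)
$$
satisfies $\NN(\e^{i\xi\cdot x},\e^{i\eta\cdot x})=m(\xi,\eta)\e^{i\omega\cdot x}$, where $\omega=\xi+\eta$ and
\begin{equation}\label{eq:symbol}
m(\xi,\eta)=\frac{\xi^\perp\cdot\eta}{2}\left(\frac1{|\eta|}-\frac1{|\xi|}\right)
=\frac{(\xi^\perp\cdot\omega)\,((\xi-\eta)\cdot\omega)}{2|\xi||\eta|(|\xi|+|\eta|)}.
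\end{equation}
By symmetry, $|m|\leq|\omega|^2(|\xi||\eta|)^{-1/2}$. Hence $\NN$ extends continuously from $H^{-1/2}\times H^{-1/2}$ to distributions. A \emph{solution} of \eqref{eq:SQG} is a function $\theta\in C([0,T];H^{-1/2})$ such that, in the sense of distributions,
\begin{equation}\label{eq:sol}
\theta(t)-\theta_0+\int_0^t\big[\Lambda^\gamma\theta+\NN(\theta,\theta)\big]\dd t'=tf,\qquad t\in[0,T].
\end{equation}
If $\theta(t)\in L^2$, then $\NN(\theta,\theta)=\Div(\theta\u)$, and this is the usual notion.

The last expression in \eqref{eq:symbol} is a quadratic form in $\omega$ whose coefficients are smooth for $\xi,\eta\neq0$ and homogeneous of degree $-1$ in $(\xi,\eta)$. After a smooth cutoff to annuli, these coefficients have Schwartz kernels on $\R^2\times\R^2$. Thus, if $a$ and $b$ have spectrum in $2^{k-6}\leq|\xi|\leq2^{k+6}$, then
\begin{equation}\label{eq:null}
\NN(a,b)=\sum_{i,i'=1}^2\de_i\de_{i'}G_{ii'},\qquad |G_{ii'}|\leq c\,2^{-k}(\Phi_k*|a|)(\Phi_k*|b|).
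\end{equation}
We decompose $\NN(a,b)=\Pi(a,b)+\Pi(b,a)$, where
$$
\Pi(a,b)=\sum_{k<l}\NN(\Delta_ka,\Delta_lb)+\frac12\sum_l\NN(\Delta_la,\Delta_lb).
$$

\begin{lemma}\label{lem:bilinear}
Let $p,q\in[2,\infty]$, $r\in[1,\infty]$, $0\leq\alpha<\gamma-1$ and $\tau+s_q+\alpha>-1$. Then
$$
\|\Pi(a,b)\|_{B^{\tau+\alpha-\gamma}_{p,r};I}\leq c\,\|a\|_{B^{s_q+\alpha}_{q,\infty};I}\|b\|_{B^\tau_{p,r};I}.
$$
\end{lemma}

\begin{proof}
Normalize the norm of $a$ to be $1$, and let $e_l=2^{l\tau}\sup_I\|\Delta_lb\|_{L^p}$. The terms with $k\leq l-3$ contribute to $\Delta_j\Pi(a,b)$ only if $|j-l|\leq2$. For each such $l$, their $L^p$ norms add up to at most
$$
c\,2^l\sum_{k\leq l}\|\Delta_ka\|_{L^\infty}\|\Delta_lb\|_{L^p}\leq c\,2^l\sum_{k\leq l}2^{k(\gamma-1-\alpha)}2^{-l\tau}e_l\leq c\,2^{-l(\tau+\alpha-\gamma)}e_l.
$$
The terms with $l-2\leq k\leq l$ contribute only if $l\geq j-3$. We use \eqref{eq:null}, H\"older's inequality with the exponent $1/p+1/q\leq1$, and Bernstein's inequality. This gives
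$$
\|\Delta_j\NN(\Delta_ka,\Delta_lb)\|_{L^p}\leq c\,2^{j(2+2/q)}2^{-l(1+s_q+\alpha+\tau)}e_l
=c\,2^{-j(\tau+\alpha-\gamma)}2^{-(l-j)(1+s_q+\alpha+\tau)}e_l.
$$
Young's inequality for sequences concludes the proof.
\end{proof}

\subsection{Linear estimates}
The next lemma adapts an idea of \cite{Li13} to equations with a drift. What matters is that the estimate does not involve the drift, although the solution is not localized in frequency.

\begin{lemma}\label{lem:transport}
There is $c_0=c_0(\gamma)\in(0,1]$ such that the operators
$$
L_j=\Lambda^\gamma+c_02^{j\gamma}\chi(2^{3-j}D),\qquad j\geq0,
$$
have the following property. If $U$ is a smooth divergence-free field and $\zeta$ is a classical solution of $\de_t\zeta+U\cdot\nabla\zeta+L_j\zeta=h$ on $I=[t_0,t_0+T]$, then for all $p\in[2,\infty]$
\begin{equation}\label{eq:transport}
\sup_I\|\zeta\|_{L^p}\leq\|\zeta(t_0)\|_{L^p}+c_0^{-1}\min\{T,2^{-j\gamma}\}\sup_I\|h\|_{L^p}.
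\end{equation}
Moreover, $P_jL_j=P_j\Lambda^\gamma$.
\end{lemma}

\begin{proof}
The kernel $\rho$ of $\chi(8D)$ is an even Schwartz function with integral $1$. Choose $c_0$ so that $c_0|\rho(y)|\leq c_\gamma|y|^{-2-\gamma}$. By \eqref{eq:frac},
$$
L_j\zeta=c_02^{j\gamma}\zeta-{\rm P.V.}\int_{\R^2}\delta_y\zeta\,\Big[\frac{c_\gamma}{|y|^{2+\gamma}}-c_02^{j(2+\gamma)}\rho(2^jy)\Big]\dd y,
$$
and the bracket is even and nonnegative. For $p<\infty$, symmetrizing the integral yields
$$
\langle L_j\zeta,|\zeta|^{p-2}\zeta\rangle\geq c_02^{j\gamma}\|\zeta\|^p_{L^p}.
$$
The drift does not contribute to the $L^p$ balance, so $\ddt\|\zeta\|_{L^p}+c_02^{j\gamma}\|\zeta\|_{L^p}\leq\|h\|_{L^p}$. This gives \eqref{eq:transport}, and the case $p=\infty$ follows in the limit. Finally, $\chi(2^{3-j}\xi)$ vanishes for $|\xi|\geq2^{j-2}$.
\end{proof}

In the following statement $p\in[2,\infty]$ and $r\in[1,\infty]$ are fixed, and $B^\tau$ stands for $B^\tau_{p,r}$.

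\begin{lemma}\label{lem:linear}
Let $I=[t_0,t_0+T]$, and let $K_0(t),K_1(t)$ be linear operators such that, on every subinterval $J$,
\begin{equation}\label{eq:K}
\|K_0a\|_{B^{\tau-\gamma};J}\leq\frac{c_0}{4}\|a\|_{B^\tau;J},\qquad
\|K_1a\|_{B^{\tau+\mu-\gamma};J}\leq M\|a\|_{B^\tau;J}.
\end{equation}
Suppose that $\de_tw+\Lambda^\gamma w=K_0w+K_1w+h$ and $\|w\|_{B^\tau;I}<\infty$. Then, with $C=C(\gamma,M,T)$,
\begin{align}
\|w\|_{B^\tau;I}&\leq C\big(\|w(t_0)\|_{B^\tau}+\|h\|_{B^{\tau-\gamma};I}\big),\label{eq:lin1}\\
\|w\|_{B^\tau;[t_0+1,t_0+T]}&\leq C\big(\|w\|_{B^{\tau-\gamma};I}+\|h\|_{B^{\tau-\gamma};I}\big)\qquad\text{if }T\geq1.\label{eq:lin2}
\end{align}
\end{lemma}

\begin{proof}
Let $J=[t_1,t_1+\ell]\subset I$. We apply \eqref{eq:transport} with $U=0$ to each $\Delta_jw$. Since $\min\{\ell,2^{-j\gamma}\}\leq\ell^{\mu/\gamma}2^{-j(\gamma-\mu)}$, we find
$$
\|w\|_{B^\tau;J}\leq\|w(t_1)\|_{B^\tau}+\Big(\frac14+c_0^{-1}M\ell^{\mu/\gamma}\Big)\|w\|_{B^\tau;J}+c_0^{-1}\|h\|_{B^{\tau-\gamma};J}.
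$$
If $M\ell^{\mu/\gamma}\leq c_0/4$, the middle term is absorbed, and \eqref{eq:lin1} follows by iteration. To obtain \eqref{eq:lin2}, apply \eqref{eq:lin1} to $(t-t_0)w$, which vanishes at $t_0$ and solves the same equation with source $(t-t_0)h+w$.
\end{proof}

\section{A priori estimates via transported dyadic blocks}\label{sec:split}
Fix $q\in[2,\infty]$ with $s_q>-1/2$, and set
\begin{equation}\label{eq:X}
X=B^{s_q}_{q,\infty},\qquad X^+=B^{s_q+\mu}_{q,\infty},\qquad X_\gamma=B^{s_q-\gamma}_{q,\infty},\qquad
t_*(a)=2+2\log\big(1+\|a\|_{H^{-1/2}}\big).
\end{equation}
The goal of this section is to show that every solution is the sum of a small critical part and a bounded subcritical part.

\begin{theorem}\label{thm:split}
There are $\eps_0,c_1>0$, depending only on $\gamma$ and $q$, with the following property. Let $\theta$ be a smooth solution with datum $\theta_0$ and force $f$. Let $\bar\theta$ and $\bar f$ be smooth mean-free functions such that
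$$
\|\theta_0-\bar\theta\|_X+\|f-\bar f\|_{X_\gamma}\leq\eps\leq\eps_0.
$$
Then $\theta=z+v$, where
\begin{align}
\|z(t)\|_X&\leq c_1\eps,&&t\geq0,\label{eq:z}\\
\|v(t)\|_{X^+}&\leq\Q\big(\|\bar\theta\|_{C^1}+\|\bar f\|_{L^\infty}\big),&&t\geq0,\label{eq:v1}\\
\|v(t)\|_{X^+}&\leq\Q\big(\|\bar f\|_{L^\infty}\big),&&t\geq t_*(\bar\theta).\label{eq:v2}
\end{align}
\end{theorem}

The smoothness of $\theta_0$ and $f$ is used only qualitatively. The value of $\eps_0$ will be decreased finitely many times.

\subsection{The rough part}
For a sequence $\zeta=(\zeta_l)_{l\geq0}$ of functions, define
$$
z[\zeta]=\sum_lP_l\zeta_l,\qquad
\T(a,\zeta)=\sum_lP_l\Div\big(\zeta_l\,\RR^\perp\Delta_{\leq l-4}a\big),
$$
and
$$
h[\zeta]=f-\bar f-\NN(z[\zeta],z[\zeta])+\T(z[\zeta],\zeta).
$$

\begin{lemma}\label{lem:rough}
There is a sequence $\zeta$ such that $z=z[\zeta]$ belongs to $C([0,\infty);C^3)\cap C^1([0,\infty);C^1)$, satisfies \eqref{eq:z}, and solves
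\begin{equation}\label{eq:zeq}
\de_tz+\T(\theta,\zeta)+\Lambda^\gamma z=h[\zeta],\qquad z(0)=\theta_0-\bar\theta.
\end{equation}
Furthermore,
\begin{equation}\label{eq:zeta}
\sup_{t\geq0}\|\zeta_l(t)\|_{L^\infty}\leq c\,\eps\,2^{l(\gamma-1)},\qquad l\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\EE^\tau$ be the Banach space of sequences of continuous maps $\zeta_l:[0,\infty)\to L^q$ with finite norm
$$
\|\zeta\|_{\EE^\tau}=\sup_l\sup_{t\geq0}2^{l\tau}\|\zeta_l(t)\|_{L^q}.
$$
We use the two values $\tau=s_q$ and $\tau=5$. Because of the projections $P_l$, we have $\|z[\zeta]\|_{B^\tau_{q,\infty}}\leq c\|\zeta\|_{\EE^\tau}$. Since $\gamma>1$, we also have $\|\RR^\perp\Delta_{\leq l-4}a\|_{L^\infty}\leq c\,2^{l(\gamma-1)}\|a\|_X$. Together with Lemma \ref{lem:bilinear}, which applies because $2s_q>-1$, this gives
\begin{equation}\label{eq:quad}
\|\Pi(z[\zeta],z[\zeta'])\|_{B^{\tau-\gamma}_{q,\infty}}+\|\T(z[\zeta],\zeta')\|_{B^{\tau-\gamma}_{q,\infty}}\leq c\|\zeta\|_{\EE^{s_q}}\|\zeta'\|_{\EE^\tau}
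\end{equation}
at all times. The series defining each block converge uniformly in time, so the blocks of $h[\zeta]$ are continuous in time.

Given $\zeta\in\EE^{s_q}$, let $\Gamma\zeta=(\tilde\zeta_l)$ be the solution of the linear equations
\begin{equation}\label{eq:blocks}
\de_t\tilde\zeta_l+\big(\RR^\perp\Delta_{\leq l-4}\theta\big)\cdot\nabla\tilde\zeta_l+L_l\tilde\zeta_l=\Delta_lh[\zeta],\qquad
\tilde\zeta_l(0)=\Delta_l(\theta_0-\bar\theta).
\end{equation}
The drift, the source and the datum are trigonometric polynomials in $x$, so these equations have global classical solutions. By Lemma \ref{lem:transport} and \eqref{eq:quad},
\begin{align*}
\|\Gamma\zeta\|_{\EE^\tau}&\leq c\big(\|\theta_0-\bar\theta\|_{B^\tau_{q,\infty}}+\|f-\bar f\|_{B^{\tau-\gamma}_{q,\infty}}+\|\zeta\|_{\EE^{s_q}}\|\zeta\|_{\EE^\tau}\big),\\
\|\Gamma\zeta-\Gamma\zeta'\|_{\EE^{s_q}}&\leq c\big(\|\zeta\|_{\EE^{s_q}}+\|\zeta'\|_{\EE^{s_q}}\big)\|\zeta-\zeta'\|_{\EE^{s_q}},
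\end{align*}
with $c$ independent of $\theta$. If $\eps_0$ is small, $\Gamma$ is a contraction on the ball of radius $2c\eps$ in $\EE^{s_q}$, and the iterates $\Gamma^n0$ stay bounded in $\EE^5$. The fixed point $\zeta$ therefore belongs to $\EE^5$. It satisfies \eqref{eq:z} and $\|h[\zeta]\|_{X_\gamma}\leq c\eps$.

We apply $P_l$ to \eqref{eq:blocks} and sum over $l$. As $P_lL_l=P_l\Lambda^\gamma$ and $P_l\Delta_l=\Delta_l$, we obtain \eqref{eq:zeq}. The functions $z$ and $\de_tz$ have continuous blocks and are locally bounded in time with values in $B^4_{\infty,\infty}$ and $B^{4-\gamma}_{\infty,\infty}$, respectively. This gives the stated regularity.

Lastly, Bernstein's inequality applies to the datum and the source in \eqref{eq:blocks}. It bounds them in $L^\infty$ by $c\eps2^{l(\gamma-1)}$ and $c\eps2^{l(2\gamma-1)}$. Thus \eqref{eq:zeta} follows from \eqref{eq:transport} with $p=\infty$.
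\end{proof}

Set $v=\theta-z$. Subtracting \eqref{eq:zeq} from \eqref{eq:SQG}, and using $\T(\theta,\zeta)=\T(z,\zeta)+\T(v,\zeta)$, we see that all terms quadratic in the rough part cancel:
\begin{equation}\label{eq:veq}
\de_tv+\RR^\perp v\cdot\nabla v+\Lambda^\gamma v=\bar f-F(v),\qquad v(0)=\bar\theta,
\end{equation}
where
$$
F(a)=2\NN(z,a)-\T(a,\zeta).
$$
From now on, we regard $F$ as a linear operator with given coefficients.

\subsection{Estimates on the coupling term}
Time is fixed in this subsection. For a mean-free $a\in C^2$, we write $F(a)=\sum_{k\geq0}F_k(a)$, with
$$
F_k(a)=2\NN(z,\Delta_ka)-\sum_{l\geq k+4}P_l\Div\big(\zeta_l\,\RR^\perp\Delta_ka\big).
$$

\begin{lemma}\label{lem:coupling}
Let $\beta(n)=\min\{2^n,2^{-(2-\gamma)n}\}$. For all $j,k\geq0$ and $\phi\in L^1$,
\begin{equation}\label{eq:coupling}
|\langle F_k(a),\Delta_j\phi\rangle|\leq c\,\eps\,2^{j\gamma}\beta(k-j)\int_{\TT}a_k^*\,\phi_j^*\,\dd x.
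\end{equation}
Consequently, for $p,r\in[1,\infty]$ and $\gamma-2<\tau<1$,
\begin{equation}\label{eq:Fbesov}
\|F(a)\|_{B^{\tau-\gamma}_{p,r}}\leq c\,\eps\|a\|_{B^\tau_{p,r}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_l=P_l\zeta_l$ and $U=\RR^\perp\Delta_ka$. By \eqref{eq:zeta},
$$
|Z_l|+|\RR^\perp Z_l|+2^{-l}|\nabla Z_l|\leq c\,\eps\,2^{l(\gamma-1)}.
$$
We insert $z=\sum_lZ_l$ in $F_k(a)$ and distinguish three ranges of $l$.

\smallskip
\noindent\emph{The range $l\geq k+4$.} The term of index $l$ is
$$
E_l=\RR^\perp Z_l\cdot\nabla\Delta_ka+\big[U\cdot\nabla P_l\zeta_l-P_l\Div(\zeta_lU)\big].
$$
If $\kappa_l$ is the kernel of $P_l$, the bracket equals
$$
\int_{\R^2}\nabla\kappa_l(y)\cdot\big(U(x)-U(x-y)\big)\zeta_l(x-y)\dd y.
$$
By \eqref{eq:star1}, $|U(x)-U(x-y)|\leq c\,2^k|y|(1+2^l|y|)^5a_k^*(x)$ and $|\nabla\Delta_ka|\leq c\,2^ka_k^*$. Therefore
$$
|E_l|\leq c\,\eps\,2^{l(\gamma-1)}2^ka_k^*.
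$$
The spectrum of $E_l$ lies in $2^{l-3}\leq|\xi|\leq2^{l+3}$, so only the indices with $|l-j|\leq4$ contribute. They produce the factor $c\eps2^{j\gamma}2^{k-j}$, and they occur only if $k\leq j$.

\smallskip
\noindent\emph{The range $k-4\leq l\leq k+3$.} These terms contribute only if $j\leq k+7$. We use \eqref{eq:null}, integrate by parts twice, and apply \eqref{eq:star1} to $\nabla^2\Delta_j\phi$. This yields
$$
|\langle\NN(Z_l,\Delta_ka),\Delta_j\phi\rangle|\leq c\,\eps\,2^{k(\gamma-2)}2^{2j}\int_{\TT}a_k^*\phi_j^*\,\dd x,
$$
and $2^{k(\gamma-2)}2^{2j}=2^{j\gamma}2^{-(2-\gamma)(k-j)}$.

\smallskip
\noindent\emph{The range $l\leq k-5$.} These terms contribute only if $|j-k|\leq3$, and
$$
\sum_{l\leq k-5}|\NN(Z_l,\Delta_ka)|\leq c\,\eps\sum_{l\leq k}2^{l(\gamma-1)}2^ka_k^*\leq c\,\eps\,2^{k\gamma}a_k^*.
$$

This proves \eqref{eq:coupling}. By duality,
$$
\|\Delta_jF(a)\|_{L^p}\leq c\,\eps\,2^{j\gamma}\sum_k\beta(k-j)\|\Delta_ka\|_{L^p}.
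$$
Since $\sum_{n\in\ZZ}\beta(n)2^{-n\tau}<\infty$ for $\gamma-2<\tau<1$, estimate \eqref{eq:Fbesov} follows.
\end{proof}

The pointwise structure of \eqref{eq:coupling} allows us to absorb $F$ in the $L^p$ dissipation
$$
D_p[v]=\langle\Lambda^\gamma v,|v|^{p-2}v\rangle.
$$

\begin{lemma}\label{lem:Lp}
Let $2\leq p<\infty$, and let $v\in C^2$ be mean-free. Then
\begin{equation}\label{eq:absorb}
|\langle F(v),|v|^{p-2}v\rangle|\leq c\,\eps D_p[v],
\end{equation}
and
\begin{equation}\label{eq:lower}
\|v\|_{L^p}^p\leq cD_p[v],\qquad \|v\|_{L^p}^{p+2\gamma/3}\leq cD_p[v]\,\|v\|_{H^{-1/2}}^{2\gamma/3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=|v|^{p-2}v$. The difference $\delta_y\phi(x)$ has the sign of $\delta_yv(x)$, and
\begin{equation}\label{eq:elem}
|\delta_y\phi(x)|\simeq|v(x)|^{p-2}|\delta_yv(x)|+|\delta_yv(x)|^{p-1},
\end{equation}
with constants depending only on $p$. Define
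$$
d_j(x)=2^{j\gamma}\int_{\R^2}\Phi_j(y)\,\delta_yv(x)\,\delta_y\phi(x)\dd y\geq0.
$$
Since $\sum_j2^{j\gamma}\Phi_j(y)\leq c|y|^{-2-\gamma}$, formula \eqref{eq:frac} gives
\begin{equation}\label{eq:sumd}
\sum_j\int_{\TT}d_j\,\dd x\leq c\int_{\TT}\int_{\R^2}\frac{\delta_yv\,\delta_y\phi}{|y|^{2+\gamma}}\dd y\,\dd x\leq cD_p[v].
\end{equation}
From \eqref{eq:star2}, \eqref{eq:elem} and H\"older's inequality for the finite measure $\Phi_j\,\dd y$, we obtain at every point
\begin{gather}
|v|^{p/2-1}v_k^*\leq c(2^{-k\gamma}d_k)^{1/2},\qquad v_k^*\leq c(2^{-k\gamma}d_k)^{1/p},\label{eq:vstar}\\
\phi_j^*\leq c|v|^{p/2-1}(2^{-j\gamma}d_j)^{1/2}+c(2^{-j\gamma}d_j)^{1-1/p}.\notag
\end{gather}
We pair the two terms in the last line with the two bounds in \eqref{eq:vstar}, in that order. By Young's inequality,
$$
2^{j\gamma}v_k^*\phi_j^*\leq c\big(2^{(j-k)\gamma/2}+2^{(j-k)\gamma/p}\big)(d_j+d_k).
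$$
Because $0<\gamma/p\leq\gamma/2<1$, the sequence $\beta(n)(2^{-n\gamma/2}+2^{-n\gamma/p})$ is summable over $\ZZ$. As $F(v)$ is mean-free, summing \eqref{eq:coupling} in $j,k$ and using \eqref{eq:sumd} proves \eqref{eq:absorb}.

Next, \eqref{eq:star1}, \eqref{eq:vstar}, \eqref{eq:sumd} and Bernstein's inequality imply
$$
\|\Delta_kv\|_{L^p}\leq c\min\big\{2^{-k\gamma/p}D_p[v]^{1/p},\ 2^{3k/2}\|v\|_{H^{-1/2}}\big\}.
$$
Summing the first bound gives the first inequality in \eqref{eq:lower}. Summing the minimum gives
$$
\|v\|_{L^p}\leq cD_p[v]^{\vartheta/p}\|v\|_{H^{-1/2}}^{1-\vartheta},\qquad\vartheta=\frac{3p}{3p+2\gamma},
$$
which is the second.
\end{proof}

\subsection{The regular part}
We can now estimate $v$, first in $H^{-1/2}$, then in a subcritical Lebesgue space, and finally in a H\"older space.

\begin{proof}[Proof of Theorem \ref{thm:split}]
It remains to prove \eqref{eq:v1} and \eqref{eq:v2}. The regularity of $z$ in Lemma \ref{lem:rough} justifies the computations below.

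Test \eqref{eq:veq} with $\Lambda^{-1}v$. The nonlinear term vanishes. By \eqref{eq:Fbesov} with $\tau=(\gamma-1)/2$ and $p=r=2$,
$$
|\langle F(v),\Lambda^{-1}v\rangle|\leq\|F(v)\|_{H^{-(\gamma+1)/2}}\|v\|_{H^{(\gamma-1)/2}}\leq c\,\eps\|v\|^2_{H^{(\gamma-1)/2}}.
$$
For $\eps_0$ small, we infer that $\ddt\|v\|^2_{H^{-1/2}}+\|v\|^2_{H^{-1/2}}\leq c\|\bar f\|^2_{L^\infty}$. Hence, with $H=1+\|\bar f\|_{L^\infty}$,
\begin{equation}\label{eq:ham}
\|v(t)\|_{H^{-1/2}}\leq cH,\qquad t\geq t_*(\bar\theta)-2.
\end{equation}

Now set $p_0=2/\mu=8/(\gamma-1)$, and test \eqref{eq:veq} with $|v|^{p_0-2}v$. For $\eps_0$ small, \eqref{eq:absorb} gives
$$
\frac1{p_0}\ddt\|v\|^{p_0}_{L^{p_0}}+\frac12D_{p_0}[v]\leq cH\|v\|_{L^{p_0}}^{p_0-1}.
$$
The first inequality in \eqref{eq:lower} yields
\begin{equation}\label{eq:Lp1}
\|v(t)\|_{L^{p_0}}\leq c\big(\|\bar\theta\|_{L^\infty}+H\big),\qquad t\geq0.
\end{equation}
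By the second one and \eqref{eq:ham}, the function $y=\|v\|_{L^{p_0}}/H$ satisfies $y'+c^{-1}y^{1+2\gamma/3}\leq c$ for $t\geq t_*(\bar\theta)-2$. The damping is superlinear, so one unit of time later the bound no longer depends on the datum:
\begin{equation}\label{eq:Lp2}
\|v(t)\|_{L^{p_0}}\leq cH,\qquad t\geq t_*(\bar\theta)-1.
\end{equation}

Finally, we apply Lemma \ref{lem:linear} to \eqref{eq:veq} in the space $W=B^{1-\mu}_{p_0,\infty}$, with
$$
K_0=-F,\qquad K_1=-2\Pi(v,\cdot),\qquad h=\bar f.
$$
The first condition in \eqref{eq:K} follows from \eqref{eq:Fbesov} if $\eps_0$ is small. Since $s_{p_0}+\mu=-2\mu<0$, we have $L^{p_0}\subset B^{s_{p_0}+\mu}_{p_0,\infty}$. Lemma \ref{lem:bilinear} with $\alpha=\mu$ then gives the second condition, with $M=c\sup_I\|v\|_{L^{p_0}}$. Also, $L^{p_0}\subset B^{1-\mu-\gamma}_{p_0,\infty}$. Using \eqref{eq:lin1} on $[0,1]$ and \eqref{eq:lin2} on $[t-1,t]$, we find
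\begin{align*}
\|v(t)\|_W&\leq\Q\Big(\|\bar\theta\|_{C^1}+H+\sup_{[0,1]}\|v\|_{L^{p_0}}\Big),&&0\leq t\leq1,\\
\|v(t)\|_W&\leq\Q\Big(H+\sup_{[t-1,t]}\|v\|_{L^{p_0}}\Big),&&t\geq1.
\end{align*}
As $s_q+\mu\leq1-3\mu$, we have $W\subset B^{1-2\mu}_{\infty,\infty}\subset X^+$. Thus \eqref{eq:v1} and \eqref{eq:v2} follow from \eqref{eq:Lp1} and \eqref{eq:Lp2}.
\end{proof}

\section{The global attractor}\label{sec:attractor}
Let $\sigma,p,r,Y,Y_\gamma$ be as in Theorem \ref{thm:besov}, and let $Y^+=B^{\sigma+\mu}_{p,r}$. Closed balls of $Y^+$ are compact subsets of $Y$. We choose $q\in[2,p]$ such that
$$
-\tfrac12<s_q\leq\sigma.
$$
If $s_p>-1/2$, we may take $q=p$. Otherwise such a $q$ exists because $s_2>0$ and $\sigma>-1/2$. With the notation \eqref{eq:X}, we have
\begin{equation}\label{eq:embed}
Y\subset X\subset B^{s_p}_{p,\infty}\subset B^{1/2-\gamma}_{p,r},\qquad Y_\gamma\subset X_\gamma.
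\end{equation}
We say that $\theta$ is \emph{$(\eta,M)$-split} on $I$ if $\theta=z+v$ with $\|z\|_{X;I}\leq\eta$ and $\|v\|_{X^+;I}\leq M$.

\subsection{Continuity and smoothing estimates}
Let $N=\lceil\sigma\rceil+1$.

\begin{proposition}\label{prop:diff}
There is $\eta>0$, depending only on $\gamma$ and the indices, with the following property. Let $\theta_1,\theta_2$ be smooth solutions with forces $f_1,f_2$, both $(\eta,M)$-split on $I=[0,T]$. Set $w=\theta_1-\theta_2$ and $R=1+\|f_1\|_{Y_\gamma}+\|f_2\|_{Y_\gamma}$. Then, with $C=C(M,T)$,
\begin{align}
\|w\|_{X;I}&\leq C\big(\|w(0)\|_X+\|f_1-f_2\|_{X_\gamma}\big),\label{eq:diffX}\\
\|w\|_{Y;I}&\leq C\big(R+\|\theta_1(0)\|_Y+\|\theta_2(0)\|_Y\big)\big(\|w(0)\|_Y+\|f_1-f_2\|_{Y_\gamma}\big).\label{eq:diffY}
\end{align}
If $f_1=f_2$ and $T=2N$, then
\begin{equation}\label{eq:smooth}
\|w(2N)\|_{Y^+}\leq CR\,\|w(0)\|_X.
\end{equation}
Estimate \eqref{eq:diffX} also holds for $(\eta,M)$-split solutions that are merely in $C(I;X)$.
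\end{proposition}

\begin{proof}
Write $\theta_i=z_i+v_i$, and let $a,z,v$ be the sums over $i=1,2$ of $\theta_i,z_i,v_i$. Then
\begin{equation}\label{eq:weq}
\de_tw+\Lambda^\gamma w=-\NN(z,w)-\NN(v,w)+f_1-f_2.
\end{equation}
We shall use Lemma \ref{lem:linear} in finitely many spaces, and we take $\eta$ so small that the first condition in \eqref{eq:K} holds in each of them.

Let $\tau\in\{s_q,s_q+\mu\}$. Applying Lemma \ref{lem:bilinear} to both halves of $\NN$, we get on every $J\subset I$
$$
\|\NN(z,w)\|_{B^{\tau-\gamma}_{q,\infty};J}\leq c\eta\|w\|_{B^\tau_{q,\infty};J},\qquad
\|\NN(v,w)\|_{B^{\tau+\mu-\gamma}_{q,\infty};J}\leq cM\|w\|_{B^\tau_{q,\infty};J}.
$$
Here $\alpha=0$ for $\Pi(z,w)$, $\alpha=\mu$ for $\Pi(v,w)$, and $\alpha=\tau-s_q$ for $\Pi(w,z)$ and $\Pi(w,v)$. For $\tau=s_q$, \eqref{eq:lin1} gives \eqref{eq:diffX}, using only that $\|w\|_{X;I}$ is finite. For $\tau=s_q+\mu$, \eqref{eq:lin2} then gives
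\begin{equation}\label{eq:wplus}
\|w\|_{X^+;[1,T]}\leq C\|w(0)\|_X\qquad\text{if }f_1=f_2\text{ and }T\geq1.
\end{equation}

To work in $B^\tau_{p,r}$, we write the equations as
\begin{align}
\de_t\theta_i+\Lambda^\gamma\theta_i&=-2\Pi(z_i,\theta_i)-2\Pi(v_i,\theta_i)+f_i,\label{eq:para1}\\
\de_tw+\Lambda^\gamma w&=-\Pi(z,w)-\Pi(v,w)+\big[f_1-f_2-\Pi(w,a)\big].\label{eq:para2}
\end{align}
By Lemma \ref{lem:bilinear}, the first two terms on each right-hand side satisfy \eqref{eq:K} in $B^\tau_{p,r}$, for any fixed $\tau>-1/2$ and $\eta$ small. The same lemma gives
\begin{equation}\label{eq:source}
\|\Pi(w,a)\|_{B^{\sigma-\gamma}_{p,r};J}\leq c\|w\|_{X;J}\|a\|_{Y;J},\qquad
\|\Pi(w,a)\|_{B^{\sigma+\mu-\gamma}_{p,r};J}\leq c\|w\|_{X^+;J}\|a\|_{Y;J}.
\end{equation}
From \eqref{eq:para1} and \eqref{eq:lin1} we obtain $\|\theta_i\|_{Y;I}\leq C(\|\theta_i(0)\|_Y+R)$. Now \eqref{eq:diffY} follows from \eqref{eq:para2}, \eqref{eq:lin1}, \eqref{eq:source} and \eqref{eq:diffX}.

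Suppose that $f_1=f_2$ and $T=2N$. By \eqref{eq:embed}, $\|\theta_i\|_{B^{1/2-\gamma}_{p,r};I}\leq c(\eta+M)$. We apply \eqref{eq:lin2} to \eqref{eq:para1} on $[n-1,2N]$ with $\tau=\min\{\sigma,n-1/2\}$, successively for $n=1,\dots,N$. This gives
$$
\|\theta_i\|_{Y;[N,2N]}\leq CR.
$$
By \eqref{eq:wplus} and \eqref{eq:source}, the source in \eqref{eq:para2} is bounded on $[N,2N]$ by $CR\|w(0)\|_X$ in the norm of $B^{\sigma+\mu-\gamma}_{p,r}$. Also, $\|w\|_{B^{1/2-\gamma}_{p,r};I}\leq C\|w(0)\|_X$. We apply \eqref{eq:lin2} to \eqref{eq:para2} on $[N+n-1,2N]$ with $\tau=\min\{\sigma+\mu,n-1/2\}$, for $n=1,\dots,N$. The last step is \eqref{eq:smooth}.
\end{proof}

We fix this $\eta$ and set $\eps=\min\{\eps_0,\eta/c_1\}$.

\begin{proposition}\label{prop:wp}
For $(\theta_0,f)\in Y\times Y_\gamma$, equation \eqref{eq:SQG} has a solution in $C([0,\infty);Y)$, unique in $C([0,T];Y)$ for every $T$. The solution map is locally Lipschitz from $Y\times Y_\gamma$ to $C([0,T];Y)$.
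\end{proposition}

\begin{proof}
Choose trigonometric polynomials $\bar\theta,\bar f$ with $\|\theta_0-\bar\theta\|_X+\|f-\bar f\|_{X_\gamma}<\eps$. The same inequality holds on a bounded open neighborhood of $(\theta_0,f)$ in $Y\times Y_\gamma$. By \eqref{eq:z} and \eqref{eq:v1}, all smooth solutions with datum and force in this neighborhood are $(\eta,M)$-split on $[0,\infty)$, with the same $M$. By \eqref{eq:diffY}, the solution map is Lipschitz on the smooth pairs of the neighborhood, which are dense in it. Its Lipschitz extension satisfies \eqref{eq:sol}, because $Y\subset H^{-1/2}$.

If $\theta\in C([0,T];Y)$, then $\Delta_{\leq n}\theta\to\theta$ in $Y$ uniformly on $[0,T]$. Hence $\theta$ is $(\eta,M)$-split for some $M$, and uniqueness follows from \eqref{eq:diffX}.
\end{proof}

In particular, $S_f(t)$ is a continuous semigroup on $Y$.

\subsection{Compact absorbing sets}
The attractor need not be any smoother than $Y$, so we cannot look for an absorbing ball in a more regular space. Instead, compactness comes from the regularity of \emph{differences}.

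\begin{proposition}\label{prop:absorb}
Every $f\in Y_\gamma$ has a neighborhood $\mathcal V\subset Y_\gamma$ and a constant $L$ with the following property. For $g\in\mathcal V$, $a,b\in Y$, $t>t_*(a)$ and $t'>t_*(b)$, we have $\|S_g(t)a\|_X\leq L$ and
\begin{equation}\label{eq:squeeze}
\|S_g(t+2N)a-S_g(t'+2N)b\|_{Y^+}\leq L\|S_g(t)a-S_g(t')b\|_X.
\end{equation}
\end{proposition}

\begin{proof}
Choose a trigonometric polynomial $\bar f$ and a bounded open neighborhood $\mathcal V$ of $f$ on which $\|g-\bar f\|_{X_\gamma}<\eps$. Let $g,a,b$ be smooth. Theorem \ref{thm:split} with $\bar\theta=a$ shows that $S_g(\cdot)a$ is $(\eta,M)$-split on $[t_*(a),\infty)$, where $M=\Q(\|\bar f\|_{L^\infty})$ does not depend on $a$ or $g$. The same holds for $b$. This gives the bound in $X$, and \eqref{eq:squeeze} is \eqref{eq:smooth} for the time translates of the two solutions. The general case follows by density, using Proposition \ref{prop:wp}, the continuity of $t_*$, and the lower semicontinuity of the norm of $Y^+$.
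\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:besov}]
Assume (i). Taking $b=0$ and $t'=3$ in \eqref{eq:squeeze}, we see that for $g\in\mathcal V$ the compact set
$$
\mathcal K_g=S_g(2N+3)0+\big\{\varphi:\|\varphi\|_{Y^+}\leq2L^2\big\}\subset Y
$$
contains $S_g(t)a$ for all $t>t_*(a)+2N$. Thus $\mathcal K_g$ absorbs every subset of $Y$ that is bounded in $H^{-1/2}$. A continuous semigroup with a compact absorbing set has a global attractor, contained in that set \cite[Chapter I]{T97}. The attractor $A_g$ attracts $\mathcal K_g$, and hence every set absorbed by $\mathcal K_g$.

We estimate the dimension by the standard covering argument (see, e.g., \cite{EMZ00}). By invariance, each point of $A_f$ has the form $S_f(t)a$ with $a\in A_f$ and $t>t_*(a)$. So \eqref{eq:squeeze} gives a constant $L'$ such that
$$
\|S_f(2N)a-S_f(2N)b\|_{Y^+}\leq L'\|a-b\|_Y,\qquad a,b\in A_f.
$$
Cover the unit ball of $Y^+$ by $n_0$ balls of $Y$ of radius $1/(4L')$. Suppose that $A_f$ is covered by $n$ balls of radius $\rho$ centered in $A_f$. Then $A_f=S_f(2N)A_f$ is covered by $nn_0$ balls of radius $\rho/4$, and hence by at most $nn_0$ balls of radius $\rho/2$ centered in $A_f$. The fractal dimension of $A_f$ is therefore at most $\log_2n_0$. Together with Proposition \ref{prop:wp}, this proves (iii).

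Let $f_n\to f$, with $f_n\in\mathcal V$. By Proposition \ref{prop:wp}, the centers of the sets $\mathcal K_{f_n}$ converge, so $\mathcal U=\bigcup_n\mathcal K_{f_n}$ is precompact in $Y$. By invariance, for every $t$,
$$
\dist_Y(A_{f_n},A_f)\leq\sup_{a\in\mathcal U}\|S_{f_n}(t)a-S_f(t)a\|_Y+\dist_Y(S_f(t)\mathcal U,A_f).
$$
Letting first $n\to\infty$ and then $t\to\infty$ proves \eqref{eq:usc}.

Clearly (iii) implies (ii). Assume (ii). By Lemma \ref{lem:bilinear} and \eqref{eq:embed}, $\NN$ is bounded from $Y\times Y$ to $B^{\sigma-\gamma}_{p,r}$. Since it preserves trigonometric polynomials, it takes values in $Y_\gamma$. Hence the left-hand side of \eqref{eq:sol} belongs to $Y_\gamma$, and so does $f$.
\end{proof}

\subsection{Optimal regularity}
We conclude by specializing to the Sobolev scale.

\begin{proof}[Proof of Theorem \ref{thm:sobolev}]
The first assertion follows from Theorem \ref{thm:besov} with $Y=B^{s_2}_{2,2}=H^{2-\gamma}$.

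Let $f\in H^s$ with $s\geq2-2\gamma$. Theorem \ref{thm:besov} also applies with $Y=H^{s+\gamma}$. By uniqueness, the resulting semigroup is the restriction of $S(t)$. Let $A'$ be its attractor, which is compact and finite-dimensional in $H^{s+\gamma}$. If $\mathcal B$ is bounded in $H^{2-\gamma}$, then $\mathcal B'=\bigcup_n\Delta_{\leq n}\mathcal B$ is a subset of $H^{s+\gamma}$ that is bounded in $H^{-1/2}$. Thus, for every $\rho>0$ and all large $t$,
$$
S(t)\mathcal B'\subset A'+\big\{\varphi:\|\varphi\|_{H^{s+\gamma}}\leq\rho\big\}.
$$
The set on the right is weakly compact in $H^{s+\gamma}$, hence closed in $H^{2-\gamma}$. By continuity of $S(t)$, it contains $S(t)\mathcal B$. So $A'$ attracts $\mathcal B$ in the norm of $H^{s+\gamma}$. Being compact and invariant, $A'$ coincides with $A$.

Conversely, suppose that $A$ is bounded in $H^{s+\gamma}$. Along a trajectory in $A$, the function $\Lambda^\gamma\theta+\NN(\theta,\theta)$ is bounded in $H^s$ by Lemma \ref{lem:bilinear}. Then \eqref{eq:sol} shows that $f\in H^s$.
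\end{proof}

\section{Optimality of the range}\label{sec:sharp}
The two parts of Theorem \ref{thm:sharp} are independent. The first is a scaling argument. The second uses the transfer from high to low frequencies that underlies the convex integration scheme of \cite{CKL21} and the ill-posedness results of \cite{FI25}.

\subsection{Supercritical spaces}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Every $\theta\in Y=b^\sigma_{p,r}\subset H^{-1/2}$ is a stationary solution with force $\Lambda^\gamma\theta+\NN(\theta,\theta)$. Suppose that all these forces lie in $B^{\sigma-\gamma}_{p,r}$. By polarization, $\NN$ maps $Y\times Y$ into $B^{\sigma-\gamma}_{p,r}$. It is continuous with values in distributions, so the closed graph theorem and the uniform boundedness principle give
\begin{equation}\label{eq:false}
\|\NN(a,b)\|_{B^{\sigma-\gamma}_{p,r}}\leq c\|a\|_Y\|b\|_Y.
\end{equation}

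Let $\psi\geq0$ be a smooth even function, supported in a small disc centered at the origin, with $\psi(0)>0$. For a large integer $K$, let $a$ and $b$ have Fourier coefficients $\psi(\xi/K-\nu)+\psi(\xi/K+\nu)$, with $\nu=(1,0)$ and $\nu=(0,2)$, respectively. Interpolation between $L^2$ and $L^\infty$ gives
$$
\|a\|_Y+\|b\|_Y\leq cK^{\sigma+2-2/p}.
$$
The symbol $m$ is homogeneous of degree one, and $m((1,0),(0,2))=-1/2$. Hence the Fourier coefficients of $\NN(a,b)$ are at most $-K^3/c$ on a disc centered at $(K,2K)$ of radius comparable to $K$. A smooth nonnegative Fourier cutoff to this disc produces a function of modulus at least $K^5/c$ at $x=0$. By Bernstein's inequality,
$$
\|\NN(a,b)\|_{B^{\sigma-\gamma}_{p,r}}\geq K^{\sigma-\gamma+5-2/p}/c.
$$
Now \eqref{eq:false} implies $K^{s_p-\sigma}\leq c$, which is false for large $K$.
\end{proof}

\begin{remark}
For $4/3\leq\gamma<3/2$ and $p=\infty$, the implication from (i) to (iii) fails as well when $-1/2<\sigma<1-\gamma$. Indeed, Cheng, Kwon and Li \cite{CKL21} construct nonzero stationary solutions with $f=0$ and $\Lambda^{-1}\theta\in C^\alpha$, for any $\alpha\in[1/2,2-\gamma)$. These belong to $b^\sigma_{\infty,r}$ if $\alpha>\sigma+1$. On the other hand, smooth unforced solutions satisfy $\|\theta(t)\|_{H^{-1/2}}\leq\e^{-t}\|\theta_0\|_{H^{-1/2}}$, and under (iii) this would extend to all data by density.
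\end{remark}

\subsection{Spaces of order at most $-1/2$}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
By the Besov embeddings, it suffices to construct one sequence with $f_n\to0$ in $B^{-1/2-\gamma}_{\infty,r}$ for all $r>2$. Choose integers $K_0=1,K_1,K_2,\dots$ such that
$$
K_i\geq2^{10}K_{i-1},\qquad K_i^{\gamma-1}\geq\sum_{i'<i}K_{i'}^{1/2},\qquad i\geq1.
$$
Set $\xi_i=(K_i,K_i)$ and $\eta_i=(K_i+1,K_i)$. By \eqref{eq:symbol}, $m_i=m(\xi_i,\eta_i)$ is positive and comparable to $1/K_i$. For $n\geq3$, let $\lambda=\log n$ and
$$
w_0=\lambda\cos x_1,\qquad w_i=\Big(\frac{\lambda}{nm_i}\Big)^{1/2}\big[\cos(\xi_i\cdot x)+\cos(\eta_i\cdot x)\big],\qquad\theta_n=\sum_{i=0}^nw_i.
$$
Since $m(\xi,\pm\xi)=0$ and $m(-\xi,\eta)=m(\xi,-\eta)=-m(\xi,\eta)$, we have $\NN(w_0,w_0)=0$ and
$$
\NN(w_i,w_i)=\frac\lambda n\big[\cos((\xi_i+\eta_i)\cdot x)-\cos x_1\big],\qquad1\leq i\leq n.
$$
The low frequency parts add up to $-\Lambda^\gamma w_0$. Therefore $f_n=\Lambda^\gamma\theta_n+\NN(\theta_n,\theta_n)$ equals $\sum_{i=1}^ng_i$, where
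$$
g_i=\Lambda^\gamma w_i+\frac\lambda n\cos((\xi_i+\eta_i)\cdot x)+2\sum_{0\leq i'<i}\NN(w_{i'},w_i).
$$
The spectrum of $g_i$ lies in $K_i\leq|\xi|\leq4K_i$. The amplitude of $w_i$ is at most $c(\lambda K_i/n)^{1/2}$ for $i\geq1$, and that of $w_{i'}$ is at most $c\lambda K_{i'}^{1/2}$ for all $i'\geq0$. Hence
$$
\|g_i\|_{L^\infty}\leq c\Big(\frac{\lambda K_i}{n}\Big)^{1/2}\Big(K_i^\gamma+\lambda K_i\sum_{i'<i}K_{i'}^{1/2}\Big)+\frac\lambda n\leq c\,\lambda^{3/2}n^{-1/2}K_i^{\gamma+1/2}.
$$
It follows that
$$
\|f_n\|_{B^{-1/2-\gamma}_{\infty,r}}\leq c\,(\log n)^{3/2}n^{1/r-1/2}\to0\qquad\text{for every }r>2,
$$
whereas $\int_{\TT}\theta_n\cos x_1\,\dd x=2\pi^2\log n$. Stationary solutions belong to the global attractor, and the proof is complete.
\end{proof}

\end{document}
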